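# A Random Projection Method for Global Singular Value Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the global minimization of the smallest singular value of a rectangular matrix-valued function that depends holomorphically on its parameters. For such objectives the subspace method of Kangal, Meerbergen, Mengi and Michiels (2018, *SIAM J. Matrix Anal. Appl.*, 39, 48–82) has no global guarantee. We show that the global problem reduces to eigenvalue problems of the original size. The function is multiplied from the left by a Gaussian matrix that makes it square. For one complex parameter, with probability at least $\varepsilon/9$, an eigenvalue of the square function is a global minimizer up to a factor $1+\varepsilon$. This bound is independent of the matrix dimensions, the conditioning and the number of local minimizers. It is sharp up to a constant and extends to several parameters. As a consequence, three classical quantities can be computed to any fixed relative accuracy in nearly matrix multiplication time: the distance to uncontrollability with a bounded number of inputs, the separation $\mathrm{sep}_\lambda$, and Wilkinson's distance to a matrix with a multiple eigenvalue. With arbitrarily many inputs the cost remains subcubic. Earlier level-set methods for the first two quantities solve eigenvalue problems of order $n^2$.

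## 1. Introduction

This paper treats the global optimization problems
$$
\textbf{(P1)}\ \ \text{minimize}\ \{\sigma(z)\mid z\in\Omega\}
\qquad\text{and}\qquad
\textbf{(P2)}\ \ \text{minimize}\ \Big\{\max_{1\le \ell\le L}\sigma_{-J_\ell}(P_\ell(z))\ \Big|\ z\in\Omega\Big\}.
$$
Here $\Omega\subseteq\mathbb C^d$ is open, $\sigma_{-J}$ denotes the $J$th smallest singular value, and
$$
\sigma(z):=\min_{x\ne0}\frac{\|P(z)x\|}{\|N(z)x\|}.
$$
The functions $P:\Omega\to\mathbb C^{m\times n}$, $N$ and $P_\ell$ are holomorphic and have at least as many rows as columns. The weight $N(z)$ has full column rank for every $z$. The main case is $N=I$, in which $\sigma(z)=\sigma_{-1}(P(z))$. In (P2) we take $d=1$.

These problems are nonconvex and nonsmooth. Their optimal values matter most when they are tiny, so relative accuracy is required, and the set of nearly optimal points may be far too small for a grid search to find.

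We analyze two procedures. The basic one draws an $n\times m$ Gaussian matrix $G$ and evaluates $\sigma$ only at the zeros of $\det GP(z)$. For $d=1$, one of these zeros is optimal up to a factor $1+\varepsilon$ with probability at least $\varepsilon/9$ (Theorem 3.4). The only hypothesis is that the corresponding sublevel set is nonempty and compact. The extended procedure first appends a multiple of the identity to each $P_\ell$, and solves (P2) with probability of order $\varepsilon^2$ (Theorem 3.5). For pencils, both lead to algorithms whose cost is close to that of one eigenvalue decomposition (Theorem 4.3).

### 1.1. Motivation

Kangal, Meerbergen, Mengi and Michiels [17] reduce large eigenvalue optimization problems by restricting them to subspaces. Their method converges globally when a largest eigenvalue is minimized. When a smallest singular value is minimized, it may stop at a local solution. For that problem they avoid projections from the left, which destroy monotonicity [17, Section 4.3]. We show that a random projection from the left supplies the missing global information when the dependence on the parameters is holomorphic.

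With one real parameter, as for the distance to instability, level-set tests certify global optimality at the cost of an eigenvalue problem of order $O(n)$. A comparable method has long been sought for searches over the complex plane. The standard examples are the distance to uncontrollability [22, 12], the separation of two matrices [25], and Wilkinson's problem [26].

### 1.2. Literature

Early methods for the distance to uncontrollability were either heuristic or had a cost that grows with the reciprocal of the distance; see [7]. Gu [13] obtained an estimate within a factor of two using tests that cost $O(n^6)$ operations each. Burke, Lewis and Overton [6] extended this to any accuracy. Gu, Mengi, Overton, Xia and Zhu [14] lowered the cost of a test to $O(n^4)$ on average and $O(n^5)$ in the worst case. The algorithm of Gu and Overton [15] for $\mathrm{sep}_\lambda$ also solves eigenvalue problems of order $n^2$. Mitchell's certificates [20, 21] are much faster in practice. They solve an adaptively determined number of eigenvalue problems of order $O(n)$, and we know of no a priori bound on that number. For Wilkinson's problem there are local methods [1] and global searches [19] that build on Malyshev's formula [18]. To our knowledge, no nearly cubic algorithm with a constant-factor guarantee was known for any of the three problems.

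Making a rectangular pencil square is an old idea. Random feedback appears among the controllability tests discussed by Paige [22]. Boley [5] derived distance bounds from square embeddings, which depend on eigenvector conditioning. Hochstenbach, Mehl and Plestenjak [16] use random projections to find the exact rank drops of singular pencils. Our contribution is a guarantee that needs no exact rank drop and involves no condition number.

The use of Jensen's formula to locate zeros of Gaussian analytic functions is classical; see Edelman and Kostlan [11], and Sodin [23], who builds on work of Offord. A determinant is not Gaussian, and the fluctuations of its logarithm grow with $n$. The main step of our proof is a martingale estimate that removes this dependence. Theorem 3.5 can be read as a probabilistic version of Lelong's lower bound for the area of a holomorphic curve in a ball. Reusing one decomposition for inverse iterations at many shifts, as in Section 4, is standard for pseudospectra [24].

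### 1.3. Notation and Exterior Products

The norm $\|\cdot\|$ is the Euclidean or spectral norm. A *Gaussian* vector or matrix has independent standard complex normal entries, each with $\mathbb E|g|^2=1$.

A nonzero decomposable vector $\alpha=x_1\wedge\dots\wedge x_j\in\bigwedge^j\mathbb C^m$ represents the span of $x_1,\dots,x_j$, and $\|\alpha\|^2$ is their Gram determinant. Suppose $\alpha,\alpha'$ represent $j$-dimensional subspaces with orthogonal projectors $\Pi,\Pi'$ and principal angles $\theta_i$. Then
$$
|\langle\alpha,\alpha'\rangle|=\|\alpha\|\|\alpha'\|\prod_i\cos\theta_i,\qquad
\operatorname{tr}\Pi(I-\Pi')=\sum_i\sin^2\theta_i,\qquad
\|\Pi-\Pi'\|=\max_i\sin\theta_i. \tag{1.1}
$$
The contraction with $g\in\mathbb C^m$ is the linear map
$$
\iota_g(x_1\wedge\dots\wedge x_j)=\sum_i(-1)^{i-1}(g^*x_i)\,x_1\wedge\dots\wedge x_{i-1}\wedge x_{i+1}\wedge\dots\wedge x_j .
$$
Choose an orthonormal basis of the subspace represented by $\alpha$ whose last $j-1$ vectors are orthogonal to $g$. This shows that $\iota_g\alpha$ is decomposable and that
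$$
\|\iota_g\alpha\|^2=\|\alpha\|^2\,g^*\Pi g. \tag{1.2}
$$

### 1.4. Outline

Section 2 defines the two procedures, and Section 3 proves their global guarantees. Section 4 bounds their cost for pencils, taking into account that eigenvalues can only be approximated. Section 5 treats the three distance problems, and Section 6 summarizes the results and their limits.

## 2. The Projection Procedures

### 2.1. The Basic Procedure

If $P(z)$ is rank deficient, then $GP(z)$ is singular for every $G$. The basic procedure searches the points where $GP(z)$ is singular even when $P$ has full rank everywhere.

> **Algorithm 1 (The Basic Projection Procedure).** Perform the following round $r$ times, independently.
> 1. Draw independent $n\times m$ Gaussian matrices $G_1,\dots,G_d$.
> 2. Take as candidates all $z\in\Omega$ with $\det G_1P(z)=\dots=\det G_dP(z)=0$.
>
> Return a candidate at which $\sigma$ is smallest.

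For affine $P$, step 2 is a $d$-parameter eigenvalue problem. Our applications have $d=1$ and
$$
P(z)=\begin{bmatrix}A-zI\\ C\end{bmatrix},\qquad A\in\mathbb C^{n\times n},\quad C\in\mathbb C^{p\times n}. \tag{2.1}
$$
Partition $G=[\,G'\ \ G''\,]$ with $G'$ square. Then
$$
GP(z)=G'(A+KC-zI),\qquad K:=(G')^{-1}G''. \tag{2.2}
$$
So the candidates are the eigenvalues of $A+KC$, an update of $A$ of rank at most $p$.

The eigenvalues of $A$ itself would not suffice. Take $A=\begin{bmatrix}0&1\\ \rho^2&0\end{bmatrix}$ and $C=[\,0\ \ 1\,]$ with $0<\rho<1$. Then $\sigma(0)\le\rho^2$, whereas $\sigma\ge\rho/2$ at both eigenvalues $\pm\rho$.

### 2.2. The Extended Procedure

For (P2) the candidates must also reach points that minimize none of the individual singular values. We achieve this by fixing a scale $\delta>0$ and setting
$$
\widehat P_\ell(z):=\begin{bmatrix}P_\ell(z)\\ \delta I\end{bmatrix}.
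$$

> **Algorithm 2 (The Extended Projection Procedure).** Perform the following round $r$ times, independently.
> 1. Draw independent Gaussian matrices $G_1,\dots,G_L$ such that each $G_\ell\widehat P_\ell(z)$ is square.
> 2. Take as candidates all $z\in\Omega$ with $\det G_\ell\widehat P_\ell(z)=0$ for at least one $\ell$.
>
> Return a candidate at which the objective is smallest.

If $P_\ell(z)=A_\ell-zI$, the candidates are the eigenvalues of the matrices $A_\ell+\delta K_\ell$, with $K_\ell$ as in (2.2).

## 3. Convergence Analysis

### 3.1. Jensen Measures

Let $\mathcal K\subset\Omega$ be compact and $z_*\in\mathcal K$. A probability measure $\mu$ on $\mathcal K$ is a *Jensen measure* for $z_*$ if
$$
\log|f(z_*)|\le\int\log|f|\,d\mu \tag{3.1}
$$
for every $f$ holomorphic in a neighborhood of $\mathcal K$. For $d=1$, harmonic measure is the standard example.

**Lemma 3.1 (Jensen Measures on Level Sets).** *Let $\mathcal Z$ be an analytic subset of $\Omega$ without isolated points, and let $u:\Omega\to[0,\infty]$ be continuous. Suppose that $\mathcal K=\{z\in\mathcal Z\mid u(z)\le t\}$ is compact and that $z_*\in\mathcal Z$ satisfies $u(z_*)<t<\infty$. Then $z_*$ has a Jensen measure on $\mathcal K$ supported in $\mathcal B=\{z\in\mathcal Z\mid u(z)=t\}$.*

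*Proof.* The set $\{z\in\mathcal Z\mid u(z)<t\}$ is open and relatively compact in $\mathcal Z$, and its relative boundary lies in $\mathcal B$. The maximum principle on analytic sets [8] gives $|f(z_*)|\le\max_{\mathcal B}|f|$ for every $f$ holomorphic near $\mathcal K$. Evaluation at $z_*$ therefore extends to a character of the uniform algebra that these functions generate on $\mathcal B$. By Bishop's theorem [4], every character $\chi$ of a uniform algebra on a compact space admits a probability measure $\mu$ on that space with $\log|\chi(f)|\le\int\log|f|\,d\mu$ for all $f$ in the algebra. ∎

Fix a Jensen measure $\mu$. For a vector-valued function $\alpha$ that is holomorphic near $\mathcal K$ and satisfies $\alpha(z_*)\ne0$, define
$$
\Delta(\alpha):=\int\log\|\alpha\|^2\,d\mu-\log\|\alpha(z_*)\|^2 .
$$

**Lemma 3.2 (Properties of $\Delta$).** *The following hold.*

**(i)** *$0\le\Delta(\alpha)<\infty$. In particular, $\alpha\neq0$ almost everywhere with respect to $\mu$.*

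**(ii)** *If $\alpha$ is scalar and $\Delta(\alpha)>0$, then $\alpha$ has a zero in $\mathcal K$.*

**(iii)** *Suppose that $\alpha$ has decomposable values, and let $\theta_i(z)$ be the principal angles between the subspaces represented by $\alpha(z)$ and $\alpha(z_*)$. Then*
$$
\int\sum_i\sin^2\theta_i\,d\mu\ \le\ -\int\sum_i\log\cos^2\theta_i\,d\mu\ \le\ \Delta(\alpha).
$$

*Proof.* Apply (3.1) to $f(z)=\alpha(z_*)^*\alpha(z)$. The Cauchy–Schwarz inequality and the boundedness of $\alpha$ on $\mathcal K$ give (i). The first identity in (1.1), together with $s\le-\log(1-s)$, gives (iii). If a scalar $\alpha$ has no zero in $\mathcal K$, then (3.1) applies to $1/\alpha$ and yields $\Delta(\alpha)\le0$. This proves (ii). ∎

### 3.2. Zeros of a Projected Determinant

For a matrix-valued $P$, we write $\Delta(P)$ for $\Delta$ of the exterior product of its columns. Thus
$$
\Delta(P)=\int\log\det(P^*P)\,d\mu-\log\det\big(P(z_*)^*P(z_*)\big).
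$$

**Theorem 3.3 (Dimension-Free Hitting Probability).** *Let $\mu$ be a Jensen measure on $\mathcal K$ for $z_*$. Let $P_1,\dots,P_L$ be holomorphic with full column rank on $\mathcal K$, and put $w=\sum_\ell\Delta(P_\ell)$. Let $G_1,\dots,G_L$ be independent Gaussian matrices such that each $G_\ell P_\ell$ is square. Then, with probability at least*
$$
\frac{w}{8+3w},
$$
*one of the functions $\det G_\ell P_\ell$ has a zero in $\mathcal K$.*

*Proof.* First consider a single $m\times n$ function $P$. Let $g_1^*,\dots,g_n^*$ be the rows of $G$, and let $\alpha_0(z)$ be the exterior product of the columns of $P(z)$. Define
$$
\alpha_{k+1}:=\iota_{g_{k+1}}\alpha_k,\qquad W_k:=\Delta(\alpha_k).
$$
Each $\alpha_k$ is holomorphic with decomposable values, and $\alpha_n=\pm\det GP$. By (1.2), $\alpha_k(z_*)\ne0$ almost surely, so $W_k$ is defined and nonnegative. We claim that
$$
\mathbb E W_n=W_0,\qquad \mathbb E W_n^2\le3W_0^2+8W_0. \tag{3.2}
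$$

*The increments.* Fix $g_1,\dots,g_k$, and let $\mathbb E_k$ and $\mathbb P_k$ refer to the randomness of $g=g_{k+1}$. Write $j=n-k$ and $W=W_k$. Let $\Pi_z$ be the projector onto the $j$-dimensional subspace represented by $\alpha_k(z)$. It is defined at $z_*$ and for $\mu$-almost every $z$. Put $\Pi_*=\Pi_{z_*}$ and $\overline\Pi=\int\Pi_z\,d\mu$, so that $\operatorname{tr}\overline\Pi=j$. By (1.2),
$$
\xi:=W_{k+1}-W=\int\log(g^*\Pi_zg)\,d\mu-\log(g^*\Pi_*g).
$$
All the variables $g^*\Pi_zg$ have the same Gamma distribution, whose logarithm is integrable. Hence $\mathbb E_k\xi=0$ by Fubini's theorem. So $W_0,\dots,W_n$ is a martingale, which proves the first part of (3.2).

For every $g$ with $\Pi_*g\ne0$, Lemma 3.2(i) and the concavity of the logarithm give
$$
e^{-W}\ \le\ e^{\xi}\ \le\ \frac{g^*\overline\Pi g}{g^*\Pi_*g}. \tag{3.3}
$$

*The steps with $j\ge2$.* Let $b=\operatorname{tr}\overline\Pi(I-\Pi_*)$. By (1.1) and Lemma 3.2(iii), $b\le W$. Split $g$ into the independent vectors $\Pi_*g$ and $(I-\Pi_*)g$. The direction of $\Pi_*g$ is uniformly distributed, $\mathbb E_k\|\Pi_*g\|^{-2}=1/(j-1)$, and the cross terms in the quotient in (3.3) have mean zero. Therefore
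$$
\mathbb E_ke^\xi\le\frac{j-b}{j}+\frac b{j-1}\le1+\frac{W}{j(j-1)}.
$$
For all $x\ge-W$ we have
$$
x^2\le(2+W)(e^x-1-x).
$$
This is clear for $x\ge0$. For $x=-y<0$, the inequality $e^{-y}\ge(2-y)/(2+y)$ gives $e^{-y}-1+y\ge y^2/(2+y)$, and $y\le W$.

Since $\xi\ge-W$ and $\mathbb E_k\xi=0$, we obtain $\mathbb E_k\xi^2\le(W^2+2W)/(j(j-1))$. Hence
$$
\mathbb E_k\big(W_{k+1}^2+2W_{k+1}\big)\le\Big(1+\frac1{j(j-1)}\Big)\big(W_k^2+2W_k\big).
$$
Because $\sum_{j\ge2}1/(j(j-1))=1$, iterating gives
$$
\mathbb E\big(W_{n-1}^2+2W_{n-1}\big)\le e\,(W_0^2+2W_0). \tag{3.4}
$$

*The step with $j=1$.* By (3.3), the matrix $\Sigma=e^W\overline\Pi-\Pi_*$ is positive semidefinite. Its trace is $a=e^W-1$, and (3.3) also gives
$$
e^{W_n}-1\le\frac{g^*\Sigma g}{g^*\Pi_*g}.
$$
Let $x>a$. Since $\Pi_*$ has rank one and $\operatorname{tr}(\Sigma-x\Pi_*)<0$, the matrix $\Sigma-x\Pi_*$ has exactly one negative eigenvalue $-\nu$. Its other eigenvalues have a sum $s\le a$, and $\nu=s+x-a$. By unitary invariance,
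$$
g^*(\Sigma-x\Pi_*)g=Y-\nu Y_0,
$$
where $Y\ge0$ has mean $s$ and $Y_0$ is an independent exponential variable with mean one. This is positive with probability at most $s/\nu\le a/x$. Consequently
$$
\mathbb P_k(W_n>v)\le\frac{e^W-1}{e^v-1}\qquad\text{for }v>W.
$$
The function $ve^{v/2}/(e^v-1)=v/(2\sinh(v/2))$ is decreasing, so
$$
\mathbb E_kW_n^2\le W^2+\int_W^\infty2v\,\frac{e^W-1}{e^v-1}\,dv
\le W^2+2W\int_W^\infty e^{-(v-W)/2}\,dv=W^2+4W .
$$
Together with (3.4), this gives $\mathbb EW_n^2\le e(W_0^2+2W_0)+2W_0$, and (3.2) follows.

*Conclusion.* Let $Z=\sum_\ell\Delta(\det G_\ell P_\ell)\ge0$. By (3.2) and independence, $\mathbb EZ=w$ and $\mathbb EZ^2\le3w^2+8w$. For $w>0$, the Cauchy–Schwarz inequality gives
$$
\mathbb P(Z>0)\ge\frac{w^2}{3w^2+8w}.
$$
If $Z>0$, one of the determinants vanishes in $\mathcal K$ by Lemma 3.2(ii). ∎

### 3.3. Global Convergence

It remains to show that a nearly optimal region forces $w$ to be bounded away from zero.

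**Theorem 3.4 (Global Convergence of the Basic Procedure).** *Let $\tau=\inf_\Omega\sigma$ and $0<\varepsilon\le1$. Suppose that*
$$
\{z\in\Omega\mid\sigma(z)\le(1+\varepsilon)\tau\}
$$
*is nonempty and compact. Then one round of Algorithm 1 produces a candidate in this set with probability at least $(\varepsilon/(9d))^d$. In particular, for $d=1$, the probability that $r$ rounds all fail is at most $e^{-r\varepsilon/9}$.*

*Proof.* If $\tau=0$, then $P$ is rank deficient at some point, and this point is always a candidate. So assume $\tau>0$. Then $P$ has full column rank on $\Omega$, and the infimum is attained.

For $0\le i\le d$, put $t_i=(1+\varepsilon)^{i/d}\tau$. Let $\mathcal Z_i$ be the common zero set of $\det G_1P,\dots,\det G_iP$, with $\mathcal Z_0=\Omega$. Let $\mathcal E_i$ be the event that $\mathcal Z_i$ contains a point with $\sigma\le t_i$. The event $\mathcal E_0$ is certain. It suffices to show that, for $i<d$ and any $G_1,\dots,G_i$ for which $\mathcal E_i$ holds, $\mathcal E_{i+1}$ has conditional probability at least $\varepsilon/(9d)$.

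Choose $z_*\in\mathcal Z_i$ with $\sigma(z_*)\le t_i$. The set $\mathcal Z_i$ is defined by fewer than $d$ holomorphic equations, so it has no isolated points. Lemma 3.1 provides a Jensen measure $\mu$ on
$$
\mathcal K=\{z\in\mathcal Z_i\mid\sigma(z)\le t_{i+1}\}
$$
that is supported where $\sigma=t_{i+1}$.

We have $\sigma^{-2}=\|N(P^*P)^{-1}N^*\|$. Let $y$ be a unit eigenvector for the largest eigenvalue of this matrix at $z_*$. Let $\phi(z)$ be the vector of those $n\times n$ minors of
$$
\begin{bmatrix}P(z)\\ y^*N(z)\end{bmatrix}
$$
that involve the last row. It is holomorphic. By the Cauchy–Binet formula,
$$
\|\phi\|^2=\det(P^*P+N^*yy^*N)-\det(P^*P)=\det(P^*P)\;y^*N(P^*P)^{-1}N^*y\le\frac{\det(P^*P)}{\sigma^2},
$$
with equality at $z_*$. Hence
$$
0\le\Delta(\phi)\le\Delta(P)-2\log\frac{t_{i+1}}{\sigma(z_*)},
$$
and so $\Delta(P)\ge\frac2d\log(1+\varepsilon)$.

By Theorem 3.3, $\det G_{i+1}P$ vanishes in $\mathcal K$ with probability at least
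$$
\frac{\log(1+\varepsilon)}{4d+3\log(1+\varepsilon)}\ge\frac{\varepsilon\log2}{d\,(4+3\log2)}\ge\frac{\varepsilon}{9d}.\qquad∎
$$

The power $\varepsilon^d$ cannot be improved. For $P(z)=[\,z_1\ \cdots\ z_d\ \ 1\,]^T$ and $N=1$, the unique candidate is uniformly distributed in complex projective space. The success probability is then $(1-(1+\varepsilon)^{-2})^d\le(2\varepsilon)^d$.

The next theorem says that the extended procedure reproduces all the small singular values at an arbitrary point simultaneously.

**Theorem 3.5 (Sampling Property of the Extended Procedure).** *Let $d=1$, $\delta>0$ and $0<\varepsilon\le1/2$. Suppose that $\sigma_{-1}(P_1(z_*))\le\delta$ and that $\{z\in\Omega\mid\sigma_{-1}(P_1(z))\le2\delta\}$ is compact. With probability at least $\varepsilon^2/300$, one round of Algorithm 2 produces a candidate $z$ such that*
$$
|\sigma_{-J}(P_\ell(z))-\sigma_{-J}(P_\ell(z_*))|\le\varepsilon\delta
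\quad\text{for all }\ell,J\text{ with }\sigma_{-J}(P_\ell(z_*))\le\delta. \tag{3.5}
$$

*Proof.* Let $\Pi_\ell(z)$ be the orthogonal projector onto the range of $\widehat P_\ell(z)$. Let $\theta_{\ell i}(z)$ be the principal angles between this range and that of $\widehat P_\ell(z_*)$. Set
$$
u(z)=-\sum_{\ell,i}\log\cos^2\theta_{\ell i}(z),\qquad t=\frac{\varepsilon^2}{36},\qquad\mathcal K=\{z\in\Omega\mid u(z)\le t\}.
$$
The function $u$ is continuous with values in $[0,\infty]$, and $u(z_*)=0$.

For $z\in\mathcal K$, (1.1) gives $\|\Pi_\ell(z)-\Pi_\ell(z_*)\|\le\varepsilon/6$. Consider the block row of $\Pi_\ell$ that corresponds to $P_\ell$. Apart from additional zeros, its singular values are
$$
\psi\big(\sigma_{-J}(P_\ell)/\delta\big),\qquad\text{where }\ \psi(x)=\frac{x}{\sqrt{1+x^2}}.
$$
By Weyl's inequality, each of them changes by at most $\varepsilon/6$ between $z_*$ and $z$. The function $\psi$ is increasing, and $\psi'>1/6$ on $[0,3/2]$. So (3.5) holds throughout $\mathcal K$. In particular, $\mathcal K$ is a closed subset of the compact set in the hypothesis.

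Lemma 3.1 now gives a Jensen measure supported where $u=t$. By Lemma 3.2(iii), $\sum_\ell\Delta(\widehat P_\ell)\ge t$. Theorem 3.3 shows that $\mathcal K$ contains a candidate with probability at least $t/(8+3t)\ge\varepsilon^2/300$. ∎

If $z_*$ solves (P2) with optimal value $\tau$, and $\tau\le\delta\le2\tau$, then a point satisfying (3.5) has objective value at most $(1+2\varepsilon)\tau$.

## 4. Computational Complexity

We count exact arithmetic operations, comparisons, square roots and Gaussian samples. Fix $\omega\le3$ larger than the exponent of matrix multiplication. Thus $\omega=3$ corresponds to classical algorithms, and $\omega=2.38$ is admissible [9]. Let $\varepsilon,\eta\in(0,1/2]$ be a relative and an absolute tolerance. The notation $\widetilde O$ hides powers of $\log(nL/(\varepsilon\eta))$, and $n$ is assumed to exceed an absolute constant.

We use two published results.

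**(D)** [2] Given $X\in\mathbb C^{n\times n}$ with $\|X\|\le1$ and $\zeta\in(0,1)$, a randomized algorithm finds an invertible $V$ and a diagonal $D$ with $\|X-VDV^{-1}\|\le\zeta$. It takes $O(n^\omega\log^2(n/\zeta))$ operations and succeeds with probability $1-O(1/n)$.

**(C)** [3, Theorem 1.5, rescaled] Let $G_0$ be an $n\times n$ Gaussian matrix and $\gamma>0$. Let $\lambda_i$ be the eigenvalues of $X_0+\gamma G_0$, and let $\kappa_i$ be the norms of their spectral projectors. For every open $B\subseteq\mathbb C$,
$$
\mathbb E\sum_{\lambda_i\in B}\kappa_i^2\le\frac{n\operatorname{area}(B)}{\pi\gamma^2}.
$$

The residual in (D) can be checked in the Frobenius norm. So $O(\log(1/\beta))$ repetitions with tolerance $\zeta/\sqrt n$ reduce its failure probability to $\beta$.

### 4.1. Computing the Candidates

**Lemma 4.1 (Forward Accuracy).** *Let $X=X_0+\gamma G_0$, where $G_0$ is Gaussian, $\|X_0\|\le\rho$, $\rho\ge1$ and $\gamma,\beta\in(0,1)$. In $n^\omega\operatorname{polylog}(n\rho/(\gamma\beta\eta))$ operations one can compute $n$ numbers such that, with probability at least $1-\beta$, every eigenvalue of $X$ is within $\eta$ of one of them.*

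*Proof.* By Markov's inequality, $\|X\|<\rho+n\sqrt{3/\beta}$ except with probability $\beta/3$. Apply (C) to the disk of this radius. Except with a further probability $\beta/3$, we have $\sum_i\kappa_i\le\bar\kappa$, where $\bar\kappa$ is a fixed polynomial in $n\rho/(\gamma\beta)$. Then
$$
\|(zI-X)^{-1}\|\le\frac{\bar\kappa}{\min_i|z-\lambda_i|}.
$$
If $\|E\|\le\zeta$ and $0\le s\le1$, the spectrum of $X+sE$ therefore lies in the union of the closed disks of radius $\bar\kappa\zeta$ about the $\lambda_i$. By continuity in $s$, every component of this union contains an eigenvalue of $X+E$. Each component has diameter at most $2n\bar\kappa\zeta$. It remains to apply (D), after scaling, with absolute error $\zeta=\eta/(2n\bar\kappa)$ and failure probability $\beta/3$. ∎

### 4.2. Evaluating the Objective

A separate singular value decomposition at each of $n$ candidates would cost an additional factor $n$. We avoid this by treating the candidates together.

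**Lemma 4.2 (Simultaneous Evaluation).** *Let $P$ be as in (2.1), with $\|A\|,\|C\|\le1$ and $0\le p\le n$. Let $J=1$, or let $p=0$ and $J=2$. Given $z_1,\dots,z_n$ of modulus at most $10$, one can compute numbers $s_j\ge\sigma_{-J}(P(z_j))$ in*
$$
\widetilde O\big(n^\omega\min\{p+1,\sqrt n\}\,\varepsilon^{-1}\big)
$$
*operations. For each fixed $j$, they satisfy $s_j\le(1+\varepsilon)\sigma_{-J}(P(z_j))+\eta$ with probability at least $0.9$.*

*Proof.* It suffices to achieve errors $O(\varepsilon)$ and $O(\eta)$. For each $j$ we construct a $J$-dimensional subspace and let $s_j$ be the maximum of $\|P(z_j)x\|/\|x\|$ over it. If a step fails, we put $s_j=\infty$. In either case $s_j\ge\sigma_{-J}(P(z_j))$, by the Courant–Fischer theorem.

During the construction we move each $z_j$ by an independent, continuously distributed amount of modulus at most $\eta$. This changes the quotients by at most $\eta$, and makes the matrices $D-z_jI$ below invertible almost surely.

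*Inverse iteration.* Let $H$ be positive definite with eigenvalues $h_1\le\dots\le h_n$, and write $\|x\|_H^2=x^*Hx$. Let $X_0$ be an $n\times J$ Gaussian matrix. In an eigenbasis of $H$, let $Y$ consist of the first $J$ rows of $X_0$ and let $Y'$ consist of the rest. With probability $0.99$ we have $\|Y'Y^{-1}\|^2\le c_1n$, where $c_1$ is an absolute constant.

If $x=H^{-k}X_0c$ with $\|Yc\|=1$, then $\|x\|^2\ge h_J^{-2k}$. Splitting the spectrum at $(1+\varepsilon)h_J$ gives
$$
\|x\|_H^2\le(1+\varepsilon)h_J\|x\|^2+c_1n\big((1+\varepsilon)h_J\big)^{1-2k}.
$$
So for a suitable $k=O(\varepsilon^{-1}\log(n/\varepsilon))$,
$$
\|x\|_H\le(1+O(\varepsilon))\sqrt{h_J}\,\|x\|\qquad\text{for all }x\in\operatorname{range}(H^{-k}X_0). \tag{4.1}
$$

For $J=1$, suppose that each of the $k$ solves has relative error at most $\zeta\le1/k$ in $\|\cdot\|_H$. The operator $H^{-1}$ has norm $1/h_1$ in this norm. The computed vector $\tilde x$ therefore satisfies
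$$
\|\tilde x-x\|_H\le\big((1+\zeta)^k-1\big)h_1^{-k}\|X_0c\|_H\le2k\zeta\sqrt{(1+c_1n)h_n}\;\|x\|.
$$
This is at most $\varepsilon\sqrt{h_1}\|x\|$ when $1/\zeta$ is a suitable polynomial in $nh_n/(\varepsilon h_1)$. Then (4.1) also holds for $\tilde x$.

*Batched operations.* Multiplying the $j$th column of an $n\times n$ matrix by $V(D-z_jI)^{-1}V^{-1}$, for all $j$ at once, takes two matrix products and one entrywise scaling. The same holds for the adjoint. Likewise, products with pencils having $O(n)$ rows can be formed at all $n$ shifts in $O(n^\omega)$ operations.

*The case $p\le\sqrt n$.* Use (D) to obtain $\|A-VDV^{-1}\|\le\eta$. At a point $z$, set
$$
S=V(D-zI)V^{-1},\qquad H=S^*S+C^*C.
$$
Then $\|x\|_H$ differs from $\|P(z)x\|$ by at most $\eta\|x\|$. The matrix $S^{-*}HS^{-1}$ is the identity plus a matrix of rank at most $p$. Conjugate gradients applied to it therefore solve a system with $H$ exactly in at most $p+1$ steps. Each step costs $O(n^\omega)$ for all points together, and (4.1) gives the claim.

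*The case $p>\sqrt n$.* Let $\widehat P$ be $P$ with the rows $\eta I$ appended. Set $H=\widehat P(z)^*\widehat P(z)$, so that $\eta^2\le h_1\le h_n=O(1)$. Again $\|x\|_H$ differs from $\|P(z)x\|$ by at most $\eta\|x\|$.

Draw a new Gaussian matrix $G$ and write $G\widehat P(z)=G'(X-zI)$ as in (2.2). By (D), compute $VDV^{-1}=X+E$ with $\|G'\|\|E\|\le\eta/2$. This costs $\widetilde O(n^\omega)$ operations whenever $\|X\|$ and $\|G'\|$ are polynomially bounded, which has probability at least $0.99$ by (4.2) below. Otherwise we abandon the computation. Put $S=G'V(D-zI)V^{-1}$.

Fix one of the points $z$, and take a thin QR factorization $\widehat P(z)=QR$. The matrix $\Gamma=GQ$ is an $n\times n$ Gaussian matrix, and
$$
\|SR^{-1}-\Gamma\|=\|G'ER^{-1}\|\le1/2.
$$
Let $T=(I+\Gamma^*\Gamma)^{-1}$. Gaussian integration by parts gives
$$
n\ge\mathbb E\operatorname{tr}(\Gamma^*\Gamma T)=\mathbb E\big[(n-\operatorname{tr}\Gamma T\Gamma^*)\operatorname{tr}T\big]=\mathbb E(\operatorname{tr}T)^2 .
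$$
Each singular value of $\Gamma$ below $1$ contributes more than $1/2$ to $\operatorname{tr}T$. So their expected number is at most $2\sqrt n$. With probability $0.98$ there are $O(\sqrt n)$ of them and $\|\Gamma\|=O(\sqrt n)$.

The eigenvalues of $S^{-*}HS^{-1}$ are the inverse squares of the singular values of $SR^{-1}$. On this event they lie in $[c_2/n,4]$ for an absolute constant $c_2>0$, apart from $O(\sqrt n)$ eigenvalues $\lambda>4$. In the conjugate gradient error bound, take the product of the factors $1-x/\lambda$ for these outliers with a normalized Chebyshev polynomial for $[c_2/n,4]$. The outlier factors have modulus at most one on this interval. Hence $O(\sqrt n\log(1/\zeta))$ steps give relative error $\zeta$ in $\|\cdot\|_H$. Each step costs $O(n^\omega)$ for all points together, and the inexact form of (4.1) completes the proof. ∎

The norm bounds used here and below follow from Markov's inequality for Frobenius norms and from Edelman's estimate [10] for an $n\times n$ Gaussian matrix,
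$$
\mathbb P\big(\sigma_{-1}(G')\le s\big)\le ns^2. \tag{4.2}
$$

### 4.3. The Overall Cost

**Theorem 4.3 (Complexity of Global Minimization).** *Suppose that all given matrices have norm at most one. For each objective $F$ below, let $\tau=\min_{z\in\mathbb C}F(z)$. A randomized algorithm returns $\hat z$ and $\hat\tau\ge F(\hat z)$ such that*
$$
\hat\tau\le(1+\varepsilon)\tau+\eta
$$
*with probability at least $2/3$, at the following cost.*

**(i)** *For $F(z)=\sigma_{-1}(P(z))$, with $P$ as in (2.1) and $1\le p\le n$, the cost is $\widetilde O(n^\omega\min\{p,\sqrt n\}\,\varepsilon^{-2})$.*

**(ii)** *For $F(z)=\max_{\ell\le L}\sigma_{-J_\ell}(A_\ell-zI)$, with $A_\ell\in\mathbb C^{n\times n}$ and $J_\ell\le2$, the cost is $\widetilde O(n^\omega L^2\varepsilon^{-3})$. If $L=2$, the maximum may be replaced by the sum.*

*Proof.* As before, errors $O(\varepsilon)$ and $O(\eta)$ suffice, and we may assume that both tolerances are small. In case (i), put $L=1$.

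Add to $A$, or to each $A_\ell$, an independent Gaussian matrix multiplied by $\gamma=\eta/(10n\sqrt L)$. With probability $0.99$, all these perturbations have norm at most $\eta$. Denote the perturbed quantities by primes. The function $F'$ differs from $F$ by $O(\eta)$. Both are Lipschitz with constant at most two, and both tend to infinity with $|z|$.

In case (i), run $O(1/\varepsilon)$ rounds of Algorithm 1 on the perturbed pencil. By Theorem 3.4, with probability $0.99$ some exact candidate satisfies $F'\le(1+\varepsilon)\tau'$.

In case (ii), run $O(1/\varepsilon^2)$ rounds of Algorithm 2 for each $\delta=\eta,2\eta,4\eta,\dots$, up to the first value exceeding $4$. Since $\tau'\le F'(0)\le3$, one of these values satisfies $\tau'\le\delta\le2\tau'+\eta$. Apply Theorem 3.5 with this $\delta$ at a minimizer of $F'$. With probability $0.99$, some exact candidate satisfies $F'\le\tau'+2\varepsilon\delta$.

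The candidates are eigenvalues of matrices $A'+KC$ or $A_\ell'+\delta K$. By (4.2), with probability $0.99$ all the matrices $K$ have Frobenius norm at most a fixed polynomial in $nL/(\varepsilon\eta)$. We discard any that do not. Conditionally on $K$, each matrix whose eigenvalues we need has the form required by Lemma 4.1. That lemma and a union bound give all the candidates to within $\eta$, with probability $0.99$, at a cost of $\widetilde O(n^\omega)$ per matrix.

On these events, some computed candidate satisfies
$$
F(z)\le(1+O(\varepsilon))\tau+O(\eta).
$$
It has modulus at most $10$, because $F(z)\ge|z|-1$. Discard the candidates of larger modulus, apply Lemma 4.2 to the original matrices at the remaining ones, and return the candidate with the smallest resulting upper bound on $F$. In case (ii), repeat each evaluation $O(\log(2L))$ times and keep the least value, so that all $L$ evaluations at the good candidate are accurate with probability $0.9$. Inaccurate evaluations elsewhere do no harm, since they are still upper bounds. The total failure probability is less than $1/3$.

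Case (i) has $O(1/\varepsilon)$ batches of $n$ candidates. Case (ii) has $\widetilde O(L/\varepsilon^2)$ batches, each evaluated for $L$ matrices. Lemma 4.2 now gives the stated costs. ∎

Since $\hat\tau\ge\tau$ always holds, the best of $O(\log(1/\beta))$ runs succeeds with probability at least $1-\beta$.

## 5. Applications

In this section all given matrices have norm at most one. To *approximate* a quantity $\tau$ means to compute a number in $[\tau,(1+\varepsilon)\tau+\eta]$ with probability at least $2/3$. The costs depend on $\eta$ only through powers of $\log(1/\eta)$.

### 5.1. Distance to Uncontrollability

Let $A\in\mathbb C^{n\times n}$ and $B\in\mathbb C^{n\times p}$ with $p\le n$. By Eising's formula [12], the distance from $(A,B)$ to the uncontrollable pairs is
$$
\tau(A,B)=\min_{z\in\mathbb C}\sigma_{\min}\big([\,A-zI\ \ B\,]\big).
$$
Transposition gives a pencil of the form (2.1). The candidates of Algorithm 1 are then the closed-loop poles under the random complex feedback $K^T$. Theorems 3.4 and 4.3(i) yield the following.

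**Corollary 5.1.**

**(i)** *The least value of $\sigma_{\min}([\,A-zI\ \ B\,])$ over the eigenvalues $z$ of $r$ independent matrices $A+BK^T$ is at most $2\tau(A,B)$ with probability at least $1-(8/9)^r$.*

**(ii)** *The distance $\tau(A,B)$ can be approximated in $\widetilde O(n^\omega\min\{p,\sqrt n\}\,\varepsilon^{-2})$ operations.*

### 5.2. Separation of Two Matrices

For $A,B\in\mathbb C^{n\times n}$, the size of the smallest perturbations that give them a common eigenvalue is
$$
\mathrm{sep}_\lambda(A,B)=\min_{z\in\mathbb C}\max\{\sigma_{-1}(A-zI),\ \sigma_{-1}(B-zI)\}.
$$
This is Demmel's version. Varah's has the sum in place of the maximum; see [25, 15]. Both are covered by Theorem 4.3(ii).

**Corollary 5.2.** *Either version of $\mathrm{sep}_\lambda(A,B)$ can be approximated in $\widetilde O(n^\omega\varepsilon^{-3})$ operations.*

### 5.3. Wilkinson's Problem

Let $\mathcal W(A)$ be the spectral norm distance from $A$ to the matrices with a multiple eigenvalue. Malyshev [18] proved that
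$$
\mathcal W(A)=\min_{z\in\mathbb C}\ \sup_{\gamma\ge0}f(z,\gamma),
\qquad f(z,\gamma)=\sigma_{-2}(A_\gamma-zI),\qquad
A_\gamma=\begin{bmatrix}A&\gamma I\\0&A\end{bmatrix}.
$$

**Corollary 5.3.** *The distance $\mathcal W(A)$ can be approximated in $\widetilde O(n^\omega\varepsilon^{-5})$ operations.*

*Proof.* Let $\gamma_\ell=\eta(1+\varepsilon)^{\ell-1}$ for $\ell=1,\dots,L$, where $L=O(\varepsilon^{-1}\log(1/\eta))$ is the first index with $\gamma_L\ge25/\eta$. Put $F(z)=\max_\ell f(z,\gamma_\ell)$. Then $\min F\le\mathcal W(A)\le1$. We claim that
$$
\sup_{\gamma\ge0}f(z,\gamma)\le(1+\varepsilon)F(z)+\eta\qquad\text{for }|z|\le4. \tag{5.1}
$$

If $\gamma\le\eta$, then $f(z,\gamma)\le f(z,\gamma_1)+\eta$.

If $\gamma_\ell\le\gamma\le\gamma_{\ell+1}$, then $A_\gamma$ is similar to $A_{\gamma_\ell}$ through $\operatorname{diag}((\gamma/\gamma_\ell)I,I)$. This matrix has condition number at most $1+\varepsilon$, so $f(z,\gamma)\le(1+\varepsilon)f(z,\gamma_\ell)$.

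If $\gamma\ge25/\eta$, note that $A_\gamma-zI$ maps $(v,\,-(A-zI)v/\gamma)$ to $(0,\,-(A-zI)^2v/\gamma)$. The former vectors form a subspace of dimension $n\ge2$, so $f(z,\gamma)\le25/\gamma\le\eta$. This proves (5.1).

The matrices $A_{\gamma_\ell}$ have norm $O(1/\eta)$. Rescale them and apply Theorem 4.3(ii) with an absolute tolerance of order $\eta^2$. In the original scale, with probability at least $2/3$,
$$
F(\hat z)\le\hat\tau\le(1+\varepsilon)\mathcal W(A)+\eta\le2 .
$$
Since $F(z)\ge|z|-1-\eta$, we have $|\hat z|\le4$. By (5.1) and Malyshev's formula,
$$
\mathcal W(A)\le(1+\varepsilon)\hat\tau+\eta\le(1+\varepsilon)^2\mathcal W(A)+3\eta .
$$
Dividing $\varepsilon$ and $\eta$ by three completes the proof. ∎

## 6. Concluding Remarks

A random projection from the left turns the global minimization of the smallest singular value of a holomorphic matrix-valued function into an eigenvalue problem. The number of projections needed for a given confidence depends only on the relative accuracy and the number of parameters. The resulting costs, for fixed relative accuracy, are summarized below.

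| Problem | Procedure | Cost |
|---|---|---|
| Distance to uncontrollability, $p=O(1)$ | Algorithm 1 | $\widetilde O(n^\omega)$ |
| Distance to uncontrollability, any $p\le n$ | Algorithm 1 | $\widetilde O(n^{\omega+1/2})$ |
| $\mathrm{sep}_\lambda$ | Algorithm 2 | $\widetilde O(n^\omega)$ |
| Wilkinson's distance | Algorithm 2 | $\widetilde O(n^\omega)$ |

With $\omega=2.38$, all four bounds are subcubic. With classical matrix multiplication they are $\widetilde O(n^3)$, except for the second, which is $\widetilde O(n^{3.5})$.

The results have three limits. They require holomorphic dependence on the parameters, so they do not cover every real-analytic family in [17]. The operation counts allow inexact eigenvalues but assume exact arithmetic. Finally, the cost is polynomial in $1/\varepsilon$, whereas for the level-set methods in [6, 14, 15] it is logarithmic.

Further digits can be sought by a local method. The subspace procedure of [17] never increases the smallest singular value from one iterate to the next, so starting it from the best candidate preserves the global guarantee. It remains open whether nearly cubic cost and logarithmic dependence on $1/\varepsilon$ can be achieved together in the worst case.
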